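\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Symmetries of the higher-order modified Emden equations: a complete classification from Lie point symmetries to telescopic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modified Emden equation is the case $n=2$, $g(x)=x$ of the family $(d/dt+g(x))^nx=0$, which contains the Riccati and Abel chains. For every order $n\ge3$ and every nonconstant analytic function $g$ we determine all the telescopic vector fields admitted by this equation. We thereby obtain all its Lie point symmetries, contact symmetries, $\lambda$-symmetries and exponential nonlocal symmetries with coefficients depending on $(t,x,\dot x)$. Every contact symmetry is a point symmetry, and the point symmetries span at most three dimensions, so no contact transformation linearizes the equation. Every telescopic symmetry is proportional to a $\lambda$-symmetry, with exactly one exception. The exception belongs to the third-order Riccati equation and reduces it to the free particle equation. We also prove that none of these equations has a variational multiplier.
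\end{abstract}

\section{Introduction}

Symmetry methods are among the most systematic tools for integrating nonlinear ordinary differential equations (ODEs) \cite{olv}. Because many solvable equations have few Lie point symmetries, several wider classes of vector fields are in use, notably (i) contact symmetries, (ii) hidden and exponential nonlocal symmetries \cite{olv}, (iii) $\lambda$-symmetries \cite{mr01} and (iv) telescopic vector fields \cite{ps}. The relations between these classes are well understood \cite{cf,mr12}. However, the determining equations of the last three classes are nonlinear, and one is usually content with particular solutions.

Senthilvelan, Chandrasekar and Mohanasubha \cite{scm} compared these methods on the modified Emden equation (MEE)
\begin{equation}\label{mee}
\ddot x+3x\dot x+x^3=0 .
\end{equation}
Besides the eight point symmetries of Mahomed and Leach \cite{ml}, they presented five Noether symmetries, particular contact, adjoint, nonlocal and $\lambda$-symmetries, and two telescopic vector fields. They pointed out that the methods extend to higher orders. The natural setting for this extension is the family
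\begin{equation}\label{chain}
P_n=0,\qquad P_j=(D+g(x))^jx,
\end{equation}
where $D$ is the total time derivative. The choices $g=kx$ and $g=kx^2$ give the Riccati chain \cite{eel} and the Abel chain \cite{cgr}.

Many symmetries of (\ref{chain}) are known. For the Riccati chain, Andriopoulos, Leach and Maharaj \cite{alm} exhibited an $sl(2,\mathbb R)$ algebra of point symmetries and $n+1$ exponential nonlocal symmetries in every order, and observed that the five further point symmetries of the MEE disappear at higher order. Other nonlocal and dynamical symmetries were constructed in \cite{gp11,bgs,gp14}. Muriel and Romero \cite{mr14} found one $\lambda$-symmetry for arbitrary $g$ and $n$. From it Muriel and Nucci \cite{mn} derived $n$ generalized symmetries, a complete set of first integrals and the general solution for $g=kx^m$. The links between the various methods were carried to higher orders in \cite{mcsl}. Sarkar et al.\ \cite{smpt} gave nonlocal Lagrangians for the Riccati equations of odd order and left the even orders open.

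These works construct symmetries. Here we prove that an explicit list is exhaustive, within the widest of the four classes, for all $n\ge3$ and all nonconstant analytic $g$ (Theorem \ref{main}). The list contains a telescopic vector field which is proportional neither to a $\lambda$-symmetry nor to a contact symmetry. We also show that no local Lagrangian exists for $n\ge3$ (Theorem \ref{nolag}). To our knowledge the classification, the exceptional vector field and the nonexistence of Lagrangians are new. The restriction $n\ge3$ is essential, since for $n=2$ the solutions of the determining equation involve arbitrary functions.

The paper is arranged in the following way. In Sec.~\ref{tel} we recall telescopic vector fields, state the classification and simplify the determining equation. We solve it for Lie point symmetries in Sec.~\ref{lie} and for $\lambda$-symmetries in Sec.~\ref{lam}. In Sec.~\ref{third} we treat two further cases which arise only at third order. In Sec.~\ref{con} we draw the consequences for contact, hidden and nonlocal symmetries. Sec.~\ref{noe} concerns Noether symmetries, and Sec.~\ref{end} contains our conclusions.

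\section{Telescopic vector fields}\label{tel}

All functions are real analytic and all statements are local, near a generic point. Replacing $x$ by $-x$ if necessary, we take $x>0$. We write $x_j$ for the $j$th time derivative of $x$ and $p=x_1$. A prime denotes $\partial_x$. The letters $k\neq0$, $m\neq0$ and $c$ denote constants.

\subsection{Method of Pucci and Saccomandi}

Let $\xi,\eta,\zeta^{(1)}$ be functions of $(t,x,p)$ with $W=\eta-p\xi\ne0$. The vector field $V=\xi\partial_t+\eta\partial_x+\sum_{j=1}^n\zeta^{(j)}\partial_{x_j}$ is called telescopic \cite{ps,mr12} if
\begin{equation}\label{prol}
\zeta^{(j)}=(D+\lambda)^jW+\xi x_{j+1},\qquad
\lambda=\frac{\zeta^{(1)}+pD\xi-D\eta}{W}.
\end{equation}
It is a telescopic symmetry of (\ref{chain}) if $V(P_n)=0$ whenever $P_n=0$.

Multiplication of $V$ by a nonvanishing function $\rho(t,x,p)$ preserves both properties, as well as the invariants of $V$. Its effect is
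\begin{equation}\label{gauge}
(W,\lambda)\longmapsto(\rho W,\ \lambda-D\rho/\rho).
\end{equation}
The function $\lambda$ is affine in $x_2$, and a suitable $\rho$ removes its $x_2$ term. We then have $\lambda=\lambda(t,x,p)$ and
\begin{equation}\label{comp}
\xi=-W_p,\qquad \eta=W-pW_p,\qquad \zeta^{(1)}=W_t+pW_x+\lambda W.
\end{equation}
Conversely, any pair $(W,\lambda)$ of functions of $(t,x,p)$ with $W\neq0$ defines a telescopic field through (\ref{comp}). Two pairs give proportional fields exactly when they are related by (\ref{gauge}) with $\rho=\rho(t,x)$.

The $\lambda$-symmetries are the pairs with $W_{pp}=0$. The contact symmetries are those with $\lambda=0$, and the point symmetries satisfy both conditions. In all cases the invariance condition is
\begin{equation}\label{det}
(D+\lambda)^nW+\sum_{j=0}^{n-1}E_j\,(D+\lambda)^jW=0,\qquad E_j=\frac{\partial P_n}{\partial x_j}.
\end{equation}
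From now on $D$ is restricted to the equation. Thus $x_n$ is replaced by $f=x_n-P_n$, and (\ref{det}) is an identity in $t,x,x_1,\dots,x_{n-1}$.

\subsection{The classification}

\begin{thm}\label{main}
Let $n\ge3$ and let $g$ be nonconstant. Up to a nonvanishing factor, the telescopic symmetries of (\ref{chain}) are exactly the following.
\begin{enumerate}
\item[(i)] The nonzero Lie point symmetries. A basis of these is given in Table \ref{tab}.
\item[(ii)] For every $g$, the $\lambda$-symmetry $x\partial_x$ with $\lambda=-xg'$.
\item[(iii)] For $g=kx+c$, the $\lambda$-symmetries $(\dot Y-kxY)\partial_x$ with $\lambda=-kx$, where $Y(t)$ is any nonzero solution of $(d/dt+c)^n\dot Y=0$.
\item[(iv)] For $n=3$ and $g=kx$, the pair $W=(3\dot x+kx^2)^2$, $\lambda=2kx$. It is proportional to the telescopic field determined by
\begin{equation}\label{Gamma}
\Gamma=6\,\partial_t+(3\dot x-kx^2)\,\partial_x-2kx(5\dot x+kx^2)\,\partial_{\dot x}.
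\end{equation}
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
$g(x)$ & Basis of the Lie point symmetries\\ \hline
$kx$ & $\partial_t,\quad t\partial_t-x\partial_x,\quad t^2\partial_t+(n/k-2tx)\partial_x$\\ \hline
$kx^{-2/(n-1)}$ & $\partial_t,\quad 2t\partial_t+(n-1)x\partial_x,\quad t^2\partial_t+(n-1)tx\partial_x$\\ \hline
$kx^m$, $m\ne1,\,-2/(n-1)$ & $\partial_t,\quad mt\partial_t-x\partial_x$\\ \hline
$k\ln x+c$ & $\partial_t,\quad e^{-kt}x\partial_x$\\ \hline
any other nonconstant $g$ & $\partial_t$\\ \hline
\end{tabular}
\caption{Lie point symmetries of Eq.~(\ref{chain}) for $n\ge3$.}\label{tab}
\end{table}

The field (ii) is that of Muriel and Romero \cite{mr14}. The fields in the first row of Table \ref{tab} appear in \cite{alm}, as do the fields (iii) with $c=0$, in nonlocal form. The proof of the theorem occupies the rest of this section and Secs.~\ref{lie}--\ref{third}.

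\subsection{Dependence on the velocity}

We use two gradings.

The \emph{weight} of $x_j$ is $j$, and functions of $(t,x)$ have weight zero. By induction $P_j-x_j$ is a polynomial in $x_1,\dots,x_{j-1}$ of weight at most $j-1$. Hence $E_j$ has weight at most $n-1-j$. The part $\delta=\sum_{j=0}^{n-2}x_{j+1}\partial_{x_j}$ of $D$ raises the weight by one, and $D-\delta$ does not raise it.

The \emph{degree} of $x_j$ is $j-1$ for $j\ge1$, and functions of $(t,x,p)$ have degree zero. Then $f$ has degree at most $n-2$ and $E_j$ has degree at most $n-1-j$. The part $D_1=\sum_{j=1}^{n-2}x_{j+1}\partial_{x_j}$ of $D$ raises the degree by one, and $D-D_1$ does not raise it.

\begin{lem}\label{l1}
Let $(W,\lambda)$ satisfy (\ref{det}). Then $W_{pp}=0$ if $n\ge4$, and $W_{ppp}=0$ if $n=3$. After a change (\ref{gauge}) with $\rho=\rho(t,x)$ we have $\lambda=\lambda(t,x)$.
\end{lem}

\begin{proof}
The part of (\ref{det}) of degree $n$ is $D_1^nW=0$. For $n=3$ this reads $W_{ppp}x_2^3=0$. For $n\ge4$ the coefficient of $x_3x_{n-1}$ in it is a positive multiple of $W_{pp}$. This proves the first assertion.

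Next take the coefficient of $x_2^{n-1}$ in (\ref{det}). The terms which contain $\lambda$ come only from $(D+\lambda)^nW$, with one factor $\lambda$ and $n-1$ factors $D_1$. Choose $s(t,x,p)$ with $s_p=\lambda$. Since $\partial_p^nW=0$, these terms add up to
\[
\sum_{j=1}^n\binom nj(\partial_p^{j-1}\lambda)(\partial_p^{n-j}W)=\partial_p^n(sW).
\]
The remaining terms are polynomial in $p$, and therefore so is $sW$. Thus $\lambda$ is the $p$-derivative of a rational function of $p$, and it has no simple poles.

Suppose that $\lambda$ has a pole of order $r\ge2$ at $p=p_0(t,x)$, possibly complex. Let $\nu$ be the order of vanishing of $W$ there. The operator $D$ lowers an order of vanishing by at most one, so $(D+\lambda)^jW$ has order exactly $\nu-jr$. As the $E_j$ are polynomial in $p$, the first term of (\ref{det}) cannot be cancelled. Hence $\lambda$ is a polynomial in $p$.

If its highest power were $p^d$ with $d\ge2$, each application of $D+\lambda$ would raise the top weight by exactly $d$. Again the first term of (\ref{det}) could not be cancelled. So $\lambda=\lambda_0(t,x)+\lambda_1(t,x)p$, and the choice $\rho'=\lambda_1\rho$ removes $\lambda_1$.
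\end{proof}

From now on $\lambda=\lambda(t,x)$. We may still apply (\ref{gauge}) with $\rho=\rho(t)$. In particular, if $\lambda'=0$ we take $\lambda=0$.

\begin{lem}\label{l2}
Let $W=\eta(t,x)-\xi(t,x)p$ satisfy (\ref{det}). Then $\xi=\xi(t)$. If $n\ge4$, then $\xi\lambda'=0$ and $\eta''=0$. If $n=3$, then
\begin{equation}\label{n3}
3\eta''=4\xi\lambda',\qquad \eta'''=\xi\lambda''.
\end{equation}
\end{lem}

\begin{proof}
We write the invariance condition as $\zeta^{(n)}+\sum_{j<n}E_j\zeta^{(j)}=0$, where
\[
\zeta^{(j)}=(D+\lambda)^j\eta-\sum_{i=1}^j\binom ji x_{j+1-i}(D+\lambda)^i\xi .
\]
Its part of weight $n+1$ is $\sum_{i=2}^n\binom ni x_{n+1-i}\,\delta^i\xi=0$, and the coefficient of $x_2x_{n-1}$ gives $\xi'=0$. Now $\zeta^{(j)}$ has weight at most $j$, and the part of weight $n$ is
\[
\delta^n\eta=\xi\sum_{i=2}^n\binom ni x_{n+1-i}\,\delta^{i-1}\lambda .
\]
For $n=3$ the coefficients of $x_1x_2$ and $x_1^3$ give (\ref{n3}). For $n\ge4$ the coefficients of $x_1x_{n-1}$ and $x_2x_{n-2}$ give
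\[
n\eta''=\Big[\binom n2+1\Big]\xi\lambda',\qquad
\binom n2\eta''=\Big[\binom n3+n\Big]\xi\lambda' ,
\]
where the second equation has been doubled if $n=4$. The determinant of this linear system is $n(n+1)(n+2)(n-3)/12\neq0$.
\end{proof}

\subsection{The reduced determining equation}

By Lemmas \ref{l1} and \ref{l2}, every solution with $n\ge4$ has the form
\begin{equation}\label{std}
W=\alpha(t)x+\beta(t)-\xi(t)p,\qquad\text{with } \lambda=0 \ \text{ or }\ \xi=0,\ \lambda'\neq0 .
\end{equation}
For $n=3$ the same holds unless $W_{pp}\ne0$ or $\xi\lambda'\ne0$. We postpone these two cases to Sec.~\ref{third}.

The Leibniz rule gives $(D+g)^n(P_iU)=\sum_j\binom njP_{n+i-j}D^jU$ for any $U$. Varying $P_n=e^{-\int g\,dt}D^n(xe^{\int g\,dt})$ and using this rule, we find the linearization of $P_n$:
\begin{equation}\label{lin}
\ell(Q)=(D+g)^nQ+S(g'Q),\qquad S(U)=\sum_{j=1}^n\binom njP_{n-j}D^{j-1}U .
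\end{equation}
Equation (\ref{det}) states that $\ell(e^{\int\lambda\,dt}W)=0$. On solutions $P_n=P_{n+1}=0$, and $p=P_1-xg$. The Leibniz rule therefore yields
\[
\ell(xU)=S(DU+xg'U),\qquad
\ell(-\xi p)=S(\dot\xi g)-\sum_{j=1}^n\binom n{j+1}\xi^{(j+1)}P_{n-j}.
\]
We also have $\frac{n-1}2\binom nj-\binom n{j+1}=\frac{j-1}2\binom{n+1}{j+1}$. Hence, for the pairs (\ref{std}), Eq.~(\ref{det}) is equivalent to
\begin{equation}\label{master}
(D+g+\lambda)^n\beta+\sum_{j=1}^nP_{n-j}\Big[\binom nj(D+\lambda)^{j-1}\phi+\frac{j-1}2\binom{n+1}{j+1}\xi^{(j+1)}\Big]=0,
\end{equation}
where
\begin{equation}\label{phi}
\phi=\dot\alpha+\alpha\lambda+(\alpha x+\beta)g'+\dot\xi g-\tfrac{n-1}2\ddot\xi .
\end{equation}

\begin{lem}\label{l3}
Equation (\ref{master}) implies $\phi=\phi(t)$ and $\beta(g'+\lambda')=-n\phi$.
\end{lem}

\begin{proof}
Put $\psi=\beta(g+\lambda)$. The part of (\ref{master}) of weight $n-1$ is
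\[
\delta^{n-1}\psi+\sum_{j=1}^n\binom njx_{n-j}\,\delta^{j-1}\phi=0 .
\]
The coefficients of $x_{n-1}$ and of $x_1x_{n-2}$, the latter doubled if $n=3$, give
\[
\psi'+x\phi'+n\phi=0,\qquad (n-1)(\psi''+x\phi'')+\tfrac12n(n+1)\phi'=0 .
\]
The first equation implies $\psi''+x\phi''=-(n+1)\phi'$. The second then becomes $(n+1)(n-2)\phi'=0$. So $\phi'=0$ and $\psi'=-n\phi$.
\end{proof}

\section{Lie point symmetries}\label{lie}

In this section we solve (\ref{master}) with $\lambda=0$.

\subsection{The case $\beta=0$}

Lemma \ref{l3} gives $\phi=0$. Since $P_0,\dots,P_{n-2}$ are independent, (\ref{master}) is equivalent to
\begin{equation}\label{class}
\dddot\xi=0,\qquad \alpha\,xg'+\dot\xi\,g+\dot\alpha-\tfrac{n-1}2\ddot\xi=0 .
\end{equation}
If $1,g,xg'$ are linearly independent, then $\alpha=\dot\xi=0$ and only $\partial_t$ remains. Otherwise $xg'$ is an affine function of $g$, so $g=k\ln x+c$ or $g=kx^m+c$.

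For $g=k\ln x+c$, Eq.~(\ref{class}) gives $\dot\xi=0$ and $\dot\alpha=-k\alpha$. For $g=kx^m+c$ it gives
\[
\alpha=-\frac{\dot\xi}m,\qquad c\,\dot\xi=\Big(\frac1m+\frac{n-1}2\Big)\ddot\xi,\qquad\dddot\xi=0 .
\]
If $c\ne0$, these force $\dot\xi=0$. If $c=0$, then $\xi$ is an arbitrary quadratic for $m=-2/(n-1)$ and an arbitrary affine function for all other $m$.

\subsection{The case $\beta\ne0$}

By Lemma \ref{l3}, $g'$ is constant. After rescaling $x$ we have $g=x+c$ and $\phi=-\beta/n$. Then (\ref{phi}) gives
\begin{equation}\label{ab}
\alpha=-\dot\xi,\qquad \beta=\frac n2\ddot\xi-\frac{nc}{n+1}\dot\xi .
\end{equation}
Put $x=\dot y/y$ and $z_j=(D+c)^jy$, so that
\[
yP_j=z_{j+1}-cz_j,\qquad y\,(D+g)^n\beta=\sum_j\binom nj\beta^{(j)}z_{n-j}.
\]
After multiplication by $y$, Eq.~(\ref{master}) is linear in the independent quantities $z_0,\dots,z_n$. The coefficient of $z_{n-1}$ gives $\frac{n+1}2\dot\beta+c\beta+\frac12\binom{n+1}3\dddot\xi=0$. By (\ref{ab}) this is
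\[
\dddot\xi=\omega^2\dot\xi,\qquad \omega^2=\frac{12c^2}{(n+1)^2(n+2)},
\]
and so $\ddot\beta=\omega^2\beta$.

Equation (\ref{master}) is now polynomial in $x$, and at $x=x_1=\dots=x_{n-1}=0$ it reads $(d/dt+c)^n\beta=0$. If $c\ne0$, then $\omega^2\ne c^2$, and the two equations force $\beta=0$. Hence $c=0$, $\xi$ is quadratic and $\beta=n\ddot\xi/2$ is constant. Conversely, these values satisfy (\ref{master}), which becomes $(\beta+n\phi)P_{n-1}=0$. This establishes Table \ref{tab}.

\subsection{Example: the second $sl(2,\mathbb R)$ family}

The second row of Table \ref{tab} continues the Ermakov--Pinney equation $\ddot x+k^2x^{-3}=0$, which is the case $n=2$, $g=kx^{-2}$ of (\ref{chain}). Its third-order member is
\[
x^2\dddot x+k(2x\ddot x-\dot x^2+k^2)=0 .
\]

\section{$\lambda$-symmetries}\label{lam}

We now solve (\ref{master}) with $\xi=0$ and $\lambda'\ne0$.

If $\beta=0$, we use (\ref{gauge}) to set $\alpha=1$. Lemma \ref{l3} gives $\phi=\lambda+xg'=0$, and then (\ref{master}) holds. This is item (ii) of Theorem \ref{main}.

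If $\beta\ne0$, we set $\beta=1$. Lemma \ref{l3} and the $x$-derivative of (\ref{phi}) give
\begin{equation}\label{gpp}
g+\lambda=b(t)-n\phi x,\qquad (\alpha x+1)g''=n\alpha\phi
\end{equation}
for some function $b$. Let $Z=\partial_t+b-n\phi x$, an operator which commutes with multiplication by $g(x)$. At $x_1=\dots=x_{n-1}=0$ we have $P_j=xg^j$. Using the identity $\sum_{j=1}^n\binom njg^{n-j}(Z-g)^{j-1}=\sum_{i=0}^{n-1}g^{n-1-i}Z^i$, we obtain from (\ref{master})
\begin{equation}\label{alg}
Z^n1+x\sum_{i=0}^{n-1}g^{n-1-i}Z^i\phi=0 .
\end{equation}

Suppose that $\phi\ne0$. For fixed generic $t$, (\ref{alg}) is a polynomial relation between $x$ and $g$ with leading term $\phi xg^{n-1}$. So $g$ and $g'$ are algebraic functions. If $\alpha\neq0$, (\ref{gpp}) gives $g'=n\phi\ln|\alpha x+1|+\mathrm{const}$, which is not algebraic. If $\alpha=0$, (\ref{phi}) gives $g'=\phi=k$. The coefficient of $x^n$ in (\ref{alg}) is then $k^n\sum_{i=0}^n(-n)^i\ne0$. Both cases are impossible.

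Hence $\phi=0$, and (\ref{gpp}) gives $g=kx+c$. We drop the normalization $\beta=1$ and use $\rho(t)$ to arrange $\lambda=-kx$ instead. This leaves $\phi=0$. Equations (\ref{phi}) and (\ref{master}) become
\[
\dot\alpha+k\beta=0,\qquad (d/dt+c)^n\beta=0 .
\]
With $\alpha=-kY$ this is item (iii). Theorem \ref{main} is now proved for $n\ge4$.

\section{Telescopic vector fields of the third-order equation}\label{third}

For $n=3$ we have $P_3=x_3+Ax_2+F$, where $F=Bp^2+Cp+F_0$ and
\[
A=3g+xg',\qquad B=3g'+xg'',\qquad C=3g^2+3xgg',\qquad F_0=xg^3 .
\]
Put $\tau=\partial_t+\lambda$ and $\nabla=\tau+p\partial_x$. Then $D+\lambda=\nabla+x_2\partial_p-(Ax_2+F)\partial_{x_2}$, with $[\partial_p,\nabla]=\partial_x$ and $[\partial_x,\nabla]=\lambda'$. The coefficients of $x_2^2$, $x_2$ and $1$ in (\ref{det}) are
\begin{align}
&3\nabla W_{pp}+3W_{xp}-2AW_{pp}=0,\label{q2}\\
&3\nabla^2W_p+3\nabla W_x+(\lambda'+A')W-\nabla(AW_p)-3FW_{pp}=0,\label{q1}\\
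&\nabla^3W+A\nabla^2W+F_p\nabla W+F_x(W-pW_p)-F(3\nabla W_p+W_x)=0.\label{q0}
\end{align}

\subsection{Characteristics affine in the velocity}

Suppose that $W=\eta-\xi p$ with $\xi\lambda'\neq0$, and normalize $\xi=1$. By (\ref{n3}),
\[
\lambda=a(t)x+b(t),\qquad \eta=\tfrac23ax^2+\alpha(t)x+\beta(t),\qquad a\ne0 .
\]
The coefficient of $p^0$ in (\ref{q1}) and that of $p^2$ in (\ref{q0}) give
\begin{align}
&\eta A'+\lambda A=3\tau\lambda-3\tau\eta'-a\eta,\label{i1}\\
&2\dot a+a\lambda+3a\eta'+\tfrac13aA+(B\eta)'+\lambda B=0.\label{i2}
\end{align}

Fix $t$ with $a(t)\ne0$. The right side of (\ref{i1}) is a polynomial in $x$ with leading term $-\frac53a^2x^2$. Equation (\ref{i1}) and $xg'+3g=A$ are linear ODEs with polynomial coefficients. So $A$ and $g$ continue analytically, along a path in the complex plane, to large positive $x$, and (\ref{i2}) remains valid there.

Infinity is a regular singular point of (\ref{i1}), and the homogeneous solution behaves like $x^{-3/2}$. Hence
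\[
A=-ax+A_0(1/x)+x^{-3/2}A_1(1/x)
\]
with convergent power series $A_0$ and $A_1$. From $g=x^{-3}\int x^2A\,dx$ it follows that $B\to-3a/4$ and $xB'\to0$ as $x\to\infty$. Dividing (\ref{i2}) by $x$ and passing to the limit, we obtain
\[
\big(1+4-\tfrac13-1-\tfrac34\big)a^2=\tfrac{35}{12}a^2=0 .
\]
This contradiction excludes the case.

\subsection{Characteristics quadratic in the velocity}

Suppose that $W_{pp}\ne0$. The coefficient of $p$ in (\ref{q2}) shows that $W_{pp}$ depends on $t$ only. We may therefore normalize $W=p^2-\xi p+\eta$. In this subsection $\xi(t,x)$ and $\eta(t,x)$ simply denote these two coefficients.

We take the coefficient of $p^0$ in (\ref{q2}), those of $p^2,p,p^0$ in (\ref{q1}) and those of $p^4,p^3,p^0$ in (\ref{q0}). After the first has been used to simplify the others, they read
\begin{align}
\xi'&=2\lambda-\tfrac43A,\label{e1}\\
7\lambda'&=6\xi''+A'+6B,\label{e2}\\
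3\eta''&=9\tau\xi'+4\lambda'\xi-6\tau\lambda+\tfrac43A^2+6C,\label{e3}\\
6F_0&=3\tau\eta'-3\tau^2\xi+A\tau\xi+(\lambda'+A')\eta,\label{e4}\\
\lambda''&=\xi'''+B',\label{e5}\\
\eta'''&=3\tau\xi''+3\lambda'\xi'+\lambda''\xi-(\tau\lambda)'-\tau\lambda'+A(\xi''-\lambda')+C'+\tfrac83AB,\label{e6}\\
0&=\tau^3\eta+A\tau^2\eta+C\tau\eta+F_0'\eta+F_0(3\tau\xi-\eta').\label{e7}
\end{align}

\medskip\noindent\textit{Step 1: The function $g$ is affine.}
Eliminating $\xi$ from (\ref{e2}) and (\ref{e5}) by means of (\ref{e1}), we get
\begin{equation}\label{lp}
5\lambda'=10g'+xg'',\qquad 3\lambda''=8g''+xg''' .
\end{equation}
Hence $2xg'''+7g''=0$, so $g$ is the sum of an affine function and a term $Kx^{-3/2}$ with $K$ constant.

Suppose that $K\ne0$. By (\ref{lp}), (\ref{e1}) and (\ref{e3}), the functions $\lambda,\xi,\eta$ are finite sums of integer and half-integer powers of $x$. The lowest terms are
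\[
A\sim\tfrac32Kx^{-3/2},\quad C\sim-\tfrac32K^2x^{-3},\quad \lambda\sim\tfrac32Kx^{-3/2},\quad \xi\sim-2Kx^{-1/2},\quad \eta\sim2K^2x^{-1}.
\]
The coefficient of $x^{-7/2}$ in (\ref{e4}) then gives
\[
6K^3=\big(-9+\tfrac{27}2-\tfrac92-9\big)K^3=-9K^3,
\]
a contradiction. So $g$ is affine.

\medskip\noindent\textit{Step 2: The constant term of $g$ vanishes.}
Rescale $x$ so that $g=x+4\kappa$, and put $X=x+3\kappa$. Then
\[
A=4X,\qquad B=3,\qquad C=6X^2-6\kappa^2,\qquad F_0=X^4-6\kappa^2X^2-8\kappa^3X-3\kappa^4 .
\]
Equations (\ref{lp}) and (\ref{e1}) give $\lambda=2X+b(t)$ and $\xi=-\frac23X^2+2bX+e(t)$. At $X=0$, the derivative of (\ref{e3}) gives $3\eta'''=16b$, while (\ref{e6}) gives $\eta'''=2b$. Thus $b=0$, and (\ref{e3}) integrates to
\[
\eta=\tfrac19X^4+\big(\tfrac43e-6\kappa^2\big)X^2+\eta_1(t)X+\eta_0(t).
\]
Equation (\ref{e4}) becomes
\[
6F_0=3\eta_{tx}+6X\eta'+6\eta-3\ddot e-8X\dot e-4X^2\xi .
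\]
Its coefficients of $X^2$, $X$ and $1$ give in turn $e=\frac{18}5\kappa^2$, $\eta_1=-4\kappa^3$ and $\eta_0=-3\kappa^4$.

Nothing depends on $t$ any longer, so $\tau$ acts as multiplication by $2X$. At $X=0$, Eq.~(\ref{e7}) reduces to $F_0'\eta-F_0\eta'=12\kappa^7=0$. Therefore $\kappa=0$, and the only candidate is
\begin{equation}\label{cand}
g=x,\qquad W=\big(p+\tfrac13x^2\big)^2,\qquad\lambda=2x .
\end{equation}

\subsection{Example: third-order Riccati equation}

It remains to show that (\ref{cand}) is a symmetry of
\begin{equation}\label{r3}
\dddot x+4x\ddot x+3\dot x^2+6x^2\dot x+x^4=0 .
\end{equation}
The solutions of (\ref{r3}) are $x=\dot y/y$, where $y$ is a polynomial of degree at most three. We use the classical Hessian and Jacobian covariants of a cubic \cite{olv2},
\[
H=3y\ddot y-2\dot y^2=y^2(3\dot x+x^2),\qquad J=3y\dot H-2\dot yH .
\]
Here $\dot H=3y\dddot y-\dot y\ddot y$, $\ddot H=2\dot y\dddot y-\ddot y^2$ and $\dddot H=0$. So $H$ has degree at most two. The $t^4$ terms of $J$ cancel, so $J$ has degree at most three. Substitution also gives
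\begin{equation}\label{apol}
3y\ddot H-2\dot y\dot H+\ddot yH=0,
\end{equation}
and consequently
\[
y\dot J-\dot yJ=y(3y\ddot H-2\dot y\dot H)+2(\dot y^2-y\ddot y)H=-H^2 .
\]
The deformation $y\mapsto y-\varepsilon J$ produces solutions of (\ref{r3}). Its first-order effect on $x$ is
\[
-D(J/y)=H^2/y^2=e^{2\int x\,dt}(3\dot x+x^2)^2 .
\]
This function therefore solves the linearized equation, which is the condition (\ref{det}) for (\ref{cand}). Applying (\ref{comp}) to $W=(3\dot x+x^2)^2$ and $\lambda=2x$ gives $-(3\dot x+x^2)\Gamma$, with $k=1$ in (\ref{Gamma}). Rescaling $x$ restores $k$. The proof of Theorem \ref{main} is complete. \qed

\subsubsection*{Order reduction}

Since $\Gamma(\dot x+x^2)=-4x(\dot x+x^2)$, the functions
\[
u=t-\frac{2x}{\dot x+x^2},\qquad v=t^2+\frac{6-4tx}{\dot x+x^2}
\]
are invariants of $\Gamma$. Write $H=h_0+h_1t+h_2t^2$ and divide (\ref{apol}) by $\ddot y$. The result is $h_0+h_1u+h_2v=0$. Thus generic solutions of (\ref{r3}) are mapped to straight lines, and the reduced equation is $d^2v/du^2=0$.

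\section{Contact, hidden and nonlocal symmetries}\label{con}

A change (\ref{gauge}) with $\rho=\rho(t,x)$ preserves the condition $W_{pp}=0$, and it cannot turn $\lambda=2kx$ into zero. Hence $\Gamma$ is proportional neither to a $\lambda$-symmetry nor to a contact symmetry. All other entries of Theorem \ref{main} have $W_{pp}=0$.

\begin{cor}
Let $n\ge3$ and let $g$ be nonconstant. Every contact symmetry of (\ref{chain}) is a point symmetry. No point or contact transformation maps (\ref{chain}) to a linear equation.
\end{cor}

\begin{proof}
The first statement follows from the preceding remarks. By Table \ref{tab}, the contact symmetry algebra then has dimension at most three. A linear equation of order $n$ has at least $n+1\ge4$ independent point symmetries, coming from superposition and scaling.
\end{proof}

Contact transformations are meant here in Lie's sense. The derivative-dependent linearizing substitutions of \cite{gp14} need not preserve the form $dx-\dot x\,dt$ up to a factor, so the corollary does not conflict with them.

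The exponential vector field $e^{\int\lambda\,dt}(\xi\partial_t+\eta\partial_x)$ has characteristic $e^{\int\lambda\,dt}W$, so its invariance condition is again (\ref{det}); compare \cite{cf,mr12}. Theorem \ref{main} therefore also lists all such nonlocal symmetries with $\xi,\eta,\lambda$ depending on $(t,x,\dot x)$ and $W\neq0$.

\subsection{Example: Riccati and Abel chains}

The Riccati equation of order $n$ is the reduction of $y^{(n+1)}=0$ by $kx=\dot y/y$. The point symmetries $\partial_t$, $t\partial_t$ and $t^2\partial_t+nty\partial_y$ of the linear equation induce the first row of Table \ref{tab}. The symmetries $Y(t)\partial_y$ induce items (ii) and (iii). For $n=2$ the reduction gains five Type II hidden symmetries \cite{scm}. By Theorem \ref{main}, the only telescopic symmetry gained for $n=3$ is $\Gamma$, and none is gained for $n\ge4$.

For the Abel chain with $n\ge3$, the list consists of the span of $\partial_t$ and $2t\partial_t-x\partial_x$, together with $x\partial_x$, $\lambda=-2kx^2$. The exponential nonlocal symmetry found in \cite{bgs} is thus the only nonlocal one in this class.

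\section{Noether symmetries}\label{noe}

The Noether symmetries of the MEE in \cite{scm} belong to the Lagrangian $1/(3P_1)$, whose Euler--Lagrange expression is a multiple of $P_2$. We show that this has no analogue at higher order.

\begin{thm}\label{nolag}
Let $n\ge3$ and let $g$ be nonconstant. There is no nonvanishing function $\mu$ of $t$, $x$ and finitely many derivatives of $x$, defined near a jet of a solution of (\ref{chain}), for which $\mu P_n$ is an Euler--Lagrange expression.
\end{thm}

The obstruction is the first Wilczynski invariant \cite{wil} of the linearized equation. Its role in the inverse problem is known from the work of Fels \cite{fels} and of Doubrov and Zelenko \cite{dz}. We compute it for the family (\ref{chain}).

\begin{proof}
Suppose that $\mu$ exists. By the Helmholtz condition \cite{olv}, the linearization of $\mu P_n$ is self-adjoint. Along a solution this linearization is $\mu\ell$. In particular $n$ is even.

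Along the solution put $T=xe^{\int g\,dt}$, $w=\dot T/T=\dot x/x+g$ and $G=xg'$. By (\ref{lin}), the operator $\tilde\ell=e^{\int g\,dt}\circ\ell\circ e^{-\int g\,dt}$ is
\[
\tilde\ell(U)=D^nU+\sum_{j=1}^n\binom njT^{(n-j)}D^{j-1}(GU/T).
\]
Write $\tilde\ell=\sum_i\binom nia_iD^{n-i}$. The terms $j=n,n-1,n-2$ give
\begin{gather*}
na_1=G,\qquad \binom n2a_2=(n-1)\dot G+wG,\\
\binom n3a_3=\binom{n-1}2\ddot G+(n-2)w\dot G+\big(w^2+(n-1)\dot w\big)G .
\end{gather*}

Let $M=|\mu|e^{-2\int g\,dt}$. The operator $M^{1/2}\circ\tilde\ell\circ M^{-1/2}$ is monic and self-adjoint, so it has no $D^{n-1}$ term. It is therefore the normal form $D^n+\binom n2b_2D^{n-2}+\binom n3b_3D^{n-3}+\cdots$ of $\tilde\ell$, whose coefficients are the classical semi-invariants \cite{wil}
\[
b_2=a_2-a_1^2-\dot a_1,\qquad b_3=a_3-3a_1a_2+2a_1^3-\ddot a_1 .
\]
Comparing the $D^{n-3}$ terms of this operator and its adjoint gives $b_3=\frac32\dot b_2$, that is,
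\[
a_3-\tfrac32\dot a_2+\tfrac12\ddot a_1+3a_1\dot a_1-3a_1a_2+2a_1^3=0 .
\]
Multiplying by $2n(n-1)(n-2)$, we obtain
\begin{equation}\label{theta}
(n-1)(n-2)\ddot G+6(n-2)w\dot G+6nG\dot w+12Gw^2+R=0,
\end{equation}
where $R$ comes from the last three terms. It depends only on $x$ and $w$ and is affine in $w$.

Let $\vartheta=x\,d/dx$, so that $\dot G=(w-g)\vartheta G$. Since $n\ge3$, the values of $x$, $w$ and $\dot w$ at a given time can be varied independently among solutions. The coefficients of $\dot w$ and $w^2$ in (\ref{theta}) must therefore vanish:
\[
(n-1)(n-2)\vartheta G+6nG=0,\qquad (n-1)(n-2)\vartheta^2G+6(n-2)\vartheta G+12G=0 .
\]
Applying $\vartheta$ to the first equation and subtracting the second gives $\vartheta G=G$. The first equation then reads $(n+1)(n+2)G=0$. Thus $g$ is constant, contrary to the hypothesis.
\end{proof}

In particular, the even-order members of the Riccati chain beyond the MEE, which were left open in \cite{smpt}, have no local Lagrangian in the variable $x$. The odd-order Lagrangians of \cite{smpt} contain the factor $e^{2\int x\,dt}$ and so lie outside the scope of the theorem.

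\section{Conclusion}\label{end}

We have solved the determining equation for the telescopic symmetries of $(D+g(x))^nx=0$ for all $n\ge3$ and all nonconstant analytic $g$. For generic $g$ the only solutions are time translation and the $\lambda$-symmetry of Muriel and Romero. Further solutions occur precisely for powers, logarithms and affine functions, as listed in Theorem \ref{main}. Only the third-order Riccati equation has a telescopic symmetry which is not proportional to a $\lambda$-symmetry.

We have also shown that three properties of the MEE fail for every nonlinear member of order at least three: (i) the existence of contact symmetries which are not point symmetries, (ii) linearizability by a point transformation and (iii) the existence of a local Lagrangian. We have not classified adjoint symmetries, or symmetries whose coefficients involve $\ddot x$ and higher derivatives.

\begin{thebibliography}{99}
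\bibitem{olv} P. J. Olver, \textit{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, New York, 1993).
\bibitem{mr01} C. Muriel and J. L. Romero, New methods of reduction for ordinary differential equations, \textit{IMA J. Appl. Math.} \textbf{66} (2001) 111.
\bibitem{ps} E. Pucci and G. Saccomandi, On the reduction methods for ordinary differential equations, \textit{J. Phys. A} \textbf{35} (2002) 6145.
\bibitem{cf} D. Catalano Ferraioli, Nonlocal aspects of $\lambda$-symmetries and ODEs reduction, arXiv:math-ph/0702039.
\bibitem{mr12} C. Muriel and J. L. Romero, Nonlocal symmetries, telescopic vector fields and $\lambda$-symmetries of ordinary differential equations, \textit{SIGMA} \textbf{8} (2012) 106.
\bibitem{scm} M. Senthilvelan, V. K. Chandrasekar and R. Mohanasubha, Symmetries of nonlinear ordinary differential equations: the modified Emden equation as a case study, arXiv:1502.03984.
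\bibitem{ml} F. M. Mahomed and P. G. L. Leach, The linear symmetries of a nonlinear differential equation, \textit{Quaest. Math.} \textbf{8} (1985) 241.
\bibitem{eel} M. Euler, N. Euler and P. G. L. Leach, The Riccati and Ermakov--Pinney hierarchies, \textit{J. Nonlinear Math. Phys.} \textbf{14} (2007) 290.
\bibitem{cgr} J. F. Cari\~nena, P. Guha and M. F. Ra\~nada, Higher-order Abel equations: Lagrangian formalism, first integrals and Darboux polynomials, arXiv:0912.2842.
\bibitem{alm} K. Andriopoulos, P. G. L. Leach and A. Maharaj, On differential sequences, arXiv:0704.3243.
\bibitem{gp11} R. Gladwin Pradeep, V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Nonlocal symmetries of a class of scalar and coupled nonlinear ordinary differential equations of any order, arXiv:1109.5777.
\bibitem{bgs} M. S. Bruz\'on, M. L. Gandarias and M. Senthilvelan, Nonlocal symmetries of Riccati and Abel chains and their similarity reductions, arXiv:1202.4593.
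\bibitem{gp14} R. Gladwin Pradeep et al., Order preserving contact transformations and dynamical symmetries of scalar and coupled Riccati and Abel chains, arXiv:1410.4704.
\bibitem{mr14} C. Muriel and J. L. Romero, $\lambda$-symmetries of some chains of ordinary differential equations, \textit{Nonlinear Anal. Real World Appl.} \textbf{16} (2014) 191.
\bibitem{mn} C. Muriel and M. C. Nucci, Generalized symmetries, first integrals, and exact solutions of chains of differential equations, \textit{Open Commun. Nonlinear Math. Phys.} \textbf{1} (2021), arXiv:2104.04800.
\bibitem{mcsl} R. Mohanasubha et al., Interplay of symmetries and other integrability quantifiers in finite dimensional integrable nonlinear dynamical systems, arXiv:1605.09627.
\bibitem{smpt} P. Sarkar, P. Majhi, M. M. Panja and B. Talukdar, Inverse variational problem for equations in the Riccati chain, arXiv:2406.17529.
\bibitem{olv2} P. J. Olver, \textit{Classical Invariant Theory} (Cambridge University Press, Cambridge, 1999).
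\bibitem{wil} E. J. Wilczynski, \textit{Projective Differential Geometry of Curves and Ruled Surfaces} (Teubner, Leipzig, 1906).
\bibitem{fels} M. E. Fels, The inverse problem of the calculus of variations for scalar fourth-order ordinary differential equations, \textit{Trans. Amer. Math. Soc.} \textbf{348} (1996) 5007.
\bibitem{dz} B. Doubrov and I. Zelenko, Equivalence of variational problems of higher order, \textit{Differential Geom. Appl.} \textbf{29} (2011) 255.
\end{thebibliography}

\end{document}
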